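\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{When Can Equal Weights Be Beaten?\\ The Sharp Boundary of the Forecast Combination Puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the gain from optimally weighting $K$ forecasts must be before $n$ observations suffice to beat their simple average. Up to constant factors, and for all $K$ and $n$, the minimax answer is $\min\{1,\sqrt{\log(1+K/n)/n}\}$, which is of order $\sqrt K/n$ when $K\le n$. Below this boundary, no test can reliably reject equal weights and no method can secure a verifiable improvement. Above it, an explicit procedure does both, with size control in finite samples. Beating the average of $K$ forecasts is therefore only as hard as learning the optimal weights of $\sqrt K$ forecasts. The result covers point and distributional forecasts under bounded quadratic scores, and the log score with bounded density ratios. It allows arbitrary misspecification and arbitrary, unknown correlation among the forecasts. For quadratic scores, a single rule turns a population gain $G$ above $\sqrt K/n$ into a realized gain of order $\min\{G,nG^2/K\}$, which is best possible when $K^2\le n$. For linear pools with capped weights and unbounded density ratios, the boundary under the log score moves to $K^{3/4}/n$.
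\end{abstract}

\section{Introduction}

\citet{BG} showed how to weight competing forecasts optimally. Half a century of applications has found that estimates of these weights often do no better than the simple average \citep{SW04,Wang}. This finding is known as the forecast combination puzzle.

Existing explanations point to the sampling error in the weights \citep{SW09,Claeskens} and to the small size of the available gain \citep{EL}. \citet{FCMP} add that, with a fixed number of forecasts, the usual test of predictive accuracy has the wrong null distribution and little power. They propose a corrected test, and leave open whether it is the most powerful approach. Suggested remedies include shrinkage toward equal weights \citep{BS} and combining the combination methods \citep{Qian}. This work explains why particular estimators and tests fail. It does not say how much of the puzzle would survive if the best possible estimator and test were used.

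We answer that question in the minimax sense. Let $G$ be the reduction in expected loss achieved by the best convex combination of $K$ forecasts, relative to their average, and define
\begin{equation}\label{psi}
\psi_{K,n}:=\min\Big\{1,\sqrt{\log(1+K/n)/n}\Big\}.
\end{equation}
When $G$ is below a small multiple of $\psi_{K,n}$, no procedure can guarantee to detect the gain, or to realize enough of it to be verified. When $G$ is above a large multiple of $\psi_{K,n}$, one procedure does both, whatever the joint distribution of the forecasts and the outcome. We also determine how much of $G$ can be realized, and show that the log score has a different boundary when density ratios are unbounded.

The natural comparison is with convex aggregation. The minimax cost of learning the best convex combination is of order $\psi_{K^2,n}$ \citep{Tsy}, and least squares attains it \citep{Lecue}. For $K\le\sqrt n$ this cost is $K/n$, while our boundary is $\sqrt K/n$. Between the two, the optimal weights cannot in general be learned accurately enough to be useful, and yet the average can be beaten.

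That detection can be easier than estimation is classical in Gaussian models \citep{IS}. \citet{ITV} obtain detection boundaries for correctly specified regressions with independent regressors. \citet{KV} estimate the best linear fit from about $\sqrt K$ observations when the covariance matrix is known and fourth moments are controlled. They also show that, with unrestricted covariance and coefficients, of order $K$ observations are needed to tell a perfect fit from pure noise. Competing forecasts are misspecified and highly collinear, and their covariance matrix is unknown, so none of these results settles our question. Our main technical contribution is an upper bound that needs no condition on this matrix and loses no logarithmic factor. The distinction between detecting, finding and optimizing an improvement has recently been studied for treatment policies by \citet{BBC}.

We close the introduction with some notation. The probability simplex in $\mathbb R^K$ is $\Delta_K$, with $K\ge2$ throughout. The coordinate vectors are $e_j$, and $\mathbf 1$ is the vector of ones. We write $A\preceq B$ if $B-A$ is positive semi-definite, and $x_+$, $x_-$ for the positive and negative parts of $x$. The letters $c$ and $C$ denote positive constants that may change from line to line. They are universal unless a dependence is stated.

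\section{A Motivating Example}\label{sec:ex}

Let $d=\lfloor K/2\rfloor$, let $\sigma\in(0,1]$, and let $\xi$ be uniform on $\{-1,1\}^d$. The outcome $Y$ is binary, and the forecasts of its mean are $(1\pm\sigma\xi_j)/2$, $j\le d$, together with the constant $1/2$ if $K$ is odd. Their average is $1/2$. For $\|\theta\|_1\le1$, let $P_\theta$ be the distribution under which
\begin{equation}\label{design}
\E[W\mid\xi]=h_\theta(\xi):=\sigma\theta'\xi,\qquad W:=2Y-1.
\end{equation}
The conditional mean of $Y$ is then a convex combination of the forecasts. Under squared error, its gain over the average is $G=\sigma^2\|\theta\|_2^2/4$.

The vector $\hat c=n^{-1}\sum_tW_t\xi_t$ is unbiased for $\sigma\theta$. The forecast $(1+s\hat c'\xi)/2$, with shrinkage factor $s$, improves on the average in expectation by
\[
2sG-s^2(G+v),\qquad v=(d-4G)/(4n).
\]
At $s=1$ this is $G-v$, which is negative until $G$ is of order $K/n$. This is the estimation effect of \citet{SW09}. The best $s$ gives $G^2/(G+v)$, which is of order $nG^2/K$ for small $G$. An evaluation sample of size $n$ can resolve improvements of order $1/n$, and that level is reached once $G$ is of order $\sqrt K/n$.

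The calculation uses the fact that the $\xi_j$ are known to be uncorrelated. In general one would have to invert an unknown covariance matrix, which cannot be estimated accurately in relative terms without further assumptions. This difficulty is real: Theorem \ref{thm:log} gives a standard combination problem in which the rate $\sqrt K/n$ is false.

\section{Measuring the Gain from Combining Forecasts}

\subsection{Combinations and Losses}

An observation consists of an outcome $Y$ and point or distributional forecasts $f_1,\dots,f_K$, with joint distribution $P$. The benchmark is $f_0=K^{-1}\sum_jf_j$. For $u\in\mathbb R^K$ put
\[
f_u:=f_0+\sum_{j=1}^Ku_j(f_j-f_0).
\]
The weights in $f_u$ sum to one, and they equal $u$ when $u\in\Delta_K$. For a loss $L$, the \emph{improvement} of a forecast $f$ and the \emph{population gain} are
\[
I(f):=\E_P[L(f_0,Y)-L(f,Y)],\qquad G:=\sup_{u\in\Delta_K}I(f_u).
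\]
If $\hat f$ is estimated, $I(\hat f)$ is computed on a new observation with the estimation sample held fixed. We have two families of losses in mind.

\emph{Quadratic scores.} Here $L(f,y)=\|f-\phi(y)\|^2$, where the forecasts and the points $\phi(y)$ lie in a known closed convex subset $\mathcal C$ of a Hilbert space, scaled to have diameter at most one. Examples are squared error and the continuous ranked probability score for bounded outcomes, and the Brier score. Set
\begin{equation}\label{quad}
V_j=\langle\phi(Y)-f_0,f_j-f_0\rangle,\qquad H_{jk}=\langle f_j-f_0,f_k-f_0\rangle .
\end{equation}

\emph{The log score with bounded ratios.} Here the $f_j$ are densities with $f_j\le\Lambda f_0$ for a known constant $\Lambda$, and $L(f,y)=-\log f(y)$. Set
\begin{equation}\label{logs}
V_j=\Lambda^{-1}\{f_j(Y)/f_0(Y)-1\},\qquad H=VV'.
\end{equation}

In both cases $V$ and $H$ are observable, and describe the slope and curvature of the loss at equal weights. Assumption \ref{ass:loss} in the Appendix isolates the property that we use, and introduces constants $a_0$ and $c_0$ that depend only on the loss. Write $\mu=\E V$ and $\Sigma=\E H$.

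\subsection{Evaluation Scheme}

\begin{assumption}[Maintained Assumption]
The sample consists of $n$ independent draws from $P$.
\end{assumption}

Serial dependence and estimated constituent models are treated in Section \ref{sec:dep}. A \emph{rule} uses the sample, and possibly auxiliary randomness, either to keep the benchmark, in which case $\hat f=f_0$, or to \emph{switch} to another forecast $\hat f$. A rule is thus also a test of $\mathrm H_0:G=0$. This null says only that no convex combination beats the average. It does not require any forecast to be unbiased or correctly specified.

\section{The Boundary of the Forecast Combination Puzzle}

\subsection{A Sharp Rate}

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1/2)$.

\noindent(i) Let Assumption \ref{ass:loss} hold and let $M\ge1$. There is a constant $C=C(\alpha,M,a_0,c_0)$ such that, for all $K$ and $n$, the rule of Section \ref{sec:rule} satisfies, for every $P$:
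\begin{enumerate}
\item[(a)] if $G=0$, then $\Pr(\text{switch})\le\alpha$;
\item[(b)] whatever the value of $G$, $\Pr\{\text{switch and }I(\hat f)<M/n\}\le\alpha$;
\item[(c)] if $G\ge C\psi_{K,n}$, then $\Pr(\text{switch})\ge1-\alpha$.
\end{enumerate}

\noindent(ii) Consider a binary outcome under squared error, or under the log score with $\Lambda=2$. There is a constant $c=c(\alpha)$ with the following property. For all $K$ and $n$, there are a distribution $P_0$ with $G=0$, and a finite family $\mathcal P$ of distributions with $G\ge c\psi_{K,n}$, such that:
\begin{enumerate}
\item[(a)] every test of level $\alpha$ under $P_0$ has power at most $2\alpha$ at some $P\in\mathcal P$;
\item[(b)] every rule has $\Pr\{I(\hat f)\ge1/n\}\le\alpha$ at some $P\in\mathcal P$.
\end{enumerate}
\end{theorem}

Rejecting equal weights and beating them therefore have the same boundary. For a small gain $G$, both take of order $\sqrt K/G$ observations, whereas learning the optimal weights to accuracy $G$ takes of order $K/G$. At the level of minimax rates, this identifies the most powerful test that \citet{FCMP} ask about, for any number of forecasts.

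\begin{remark}
Part (ii) places no restriction on the form of $\hat f$. It covers shrinkage, trimming, nonlinear combinations and one-step estimation. It does not conflict with the superiority of one-step combinations shown by \citet{FCMP}, which concerns a fixed gain and a growing sample.
\end{remark}

\begin{remark}
In part (i), $\hat f$ is a linear combination whose weights sum to one. Some weights may be negative, with total absolute value at most $c_0$. This total can be made as small as desired at the cost of a larger $C$.
\end{remark}

\subsection{Attaining the Boundary}\label{sec:rule}

Divide the sample into four blocks of size $N=\lfloor n/4\rfloor$. The rule has tuning constants $b$ and $\lambda$, which depend only on $(\alpha,M,a_0,c_0)$.
\begin{enumerate}
\item From the first block, compute a positive semi-definite matrix $\bar A$ by the algorithm below.
\item From the second block, compute $z=\sum_tV_t$ and the direction $a=\bar Az$.
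\item From the third block, compute $\hat u=a/(\|a\|_1^2+\sum_ta'H_ta)^{1/2}$, with $\hat u=0$ if $a=0$.
\item From the fourth block, compute $Z=\sum_t\hat u'V_t$. Switch to $\hat f=f_{c_0\hat u}$ if $Z\ge\lambda$.
\end{enumerate}
Step 4 is a forecast encompassing test \citep{HLN} in an estimated direction. Estimating a direction on one subsample and testing it on another is familiar from projection tests; see \citet{LYL} and the references there. The new ingredient is Step 1, which learns a separate ridge penalty for each forecast.

Define the parameters
\[
\begin{array}{llll}
\text{Case I }(K\le N): & J=1, & \kappa=K, & \iota=1,\\
\text{Case II }(K>N): & J=\lceil\log(eK/N)\rceil, & \kappa=m, & \iota=0,
\end{array}
\]
where $m=\lfloor N/(2J)\rfloor$. Put $\beta=b/\sqrt\kappa$ and $w(x)=(e^x-1)^{-4}$ for $x>0$. If $N=0$ or $m=0$, the rule keeps the benchmark.

\medskip
\noindent\textbf{Algorithm.} Start from $\bar A=0$ and $x=x_0\mathbf 1$, where $w(x_0)=b\kappa/K$. Run $J$ epochs. At the start of every epoch but the first, replace $x$ by $x+\mathbf 1$. At the start of every epoch, set $B$ equal to the sum of $H_t$ over $m$ new observations. Then perform the following step $m$ times.
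\begin{itemize}
\item If $\Omega:=\sum_jw(x_j)>\kappa$, terminate the algorithm.
\item Let $D$ be diagonal with entries $D_j=\{w(x_j)+\iota\}/(2\kappa)$. Put $A=(B+D^{-1})^{-1}$, and add $A/m$ to $\bar A$.
\item Take a new observation $(V,H)$ and toss a fair coin. On heads, replace $B$ by $B+H$. On tails, replace $x$ by $x-\beta r$, where $r=D^{-1}AV$.
\end{itemize}

To see why this works, let $u\ge0$ point toward the optimal weights. Since $r=V-BAV$,
\[
\E[u'r]\ \ge\ u'\mu-(u'Bu)^{1/2}(\mu'A\mu)^{1/2}.
\]
As long as $A$ misses the signal, in the sense that $\mu'A\mu$ is small, $u'x$ falls at a steady rate. It cannot fall below zero, because the penalty $1/D_j$ vanishes as $x_j$ approaches zero and $r_j$ vanishes with it. So $A$ must eventually pick up the signal. The harder part is to show that relaxing the penalties does not let in too much noise. We do this with a potential function, in the spirit of the barrier method of \citet{BSS}. The coin makes the two updates act on the same state, so that the noise removed by one can pay for the noise added by the other.

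\subsection{How Much of the Gain Can Be Realized?}

\begin{theorem}\label{thm:curve}
Let $L$ be a quadratic score.

\noindent(i) For $\alpha\in(0,1/2)$ there are constants $c(\alpha)$, $C(\alpha)$ and a rule, not depending on $G$, such that for every $P$, with probability at least $1-\alpha$,
\[
I(\hat f)\ \ge\
\begin{cases}
c(\alpha)\min\{G,\,nG^2/K\}, & G\ge C(\alpha)\sqrt K/n,\\
0, & \text{otherwise.}
\end{cases}
\]

\noindent(ii) Let $1/n\le\varepsilon\le1/4$, and suppose that $K^2\le n$ or $\varepsilon\le1/(2K)$. For a binary outcome under squared error, every rule satisfies $\E I(\hat f)_+\le60\min\{\varepsilon,n\varepsilon^2/K\}$ at some $P$ with $G=\varepsilon$.
\end{theorem}

The rule in part (i) applies Theorem \ref{thm:main} repeatedly, as in boosting, and projects the forecast onto $\mathcal C$ after each round. For $K^2\le n$, the two theorems divide the puzzle into three regimes.
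\begin{center}
\begin{tabular}{lll}
\hline
Population gain & Equal weights can be rejected & Realizable share of $G$\\
\hline
$1/n\le G\ll\sqrt K/n$ & no & at most of order $nG/K$\\
$\sqrt K/n\ll G\ll K/n$ & yes & of order $nG/K$\\
$K/n\ll G$ & yes & of order one\\
\hline
\end{tabular}
\end{center}

\subsection{Revisiting the Linear Pool under the Log Score}

In density pools such as those of \citet{GA}, one model may be far more accurate than the rest in the tails. The ratios $f_j/f_0$ can then be as large as $K$. We now drop the bound on these ratios, and assume only that $f_0(Y)>0$ almost surely. For $\omega\ge2$, let $G_\omega$ be the population gain over weights in $\Delta_K$ that do not exceed $\omega/K$.

\begin{theorem}\label{thm:log}
Let $L$ be the log score, and fix $\alpha\in(0,1/2)$, $M\ge1$ and $\omega\ge2$.

\noindent(i) There is a rule, returning a linear pool with positive weights, that satisfies (a) and (b) of Theorem \ref{thm:main}(i) for every $P$. It switches with probability at least $1-\alpha$ whenever $G_\omega\ge C(\alpha,M,\omega)K^{3/4}/n$.

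\noindent(ii) For $K\le n$ there are $K$ fixed densities for which every test of $G=0$ with level $\alpha$ has power at most $2\alpha$ at some $P$ with $G\ge G_2\ge c(\alpha)K^{3/4}/n$.
\end{theorem}

The puzzle is thus intrinsically more severe under the log score. Rare outcomes that strongly favour one model by chance can mask rarer outcomes that favour a model systematically. The same mechanism gives the exponent $3/4$ in two-sample testing of discrete distributions in Hellinger distance \citep{DK,DKW}, and our lower bound adapts the construction used there.

\subsection{Estimated Constituent Models and Dependent Data}\label{sec:dep}

Suppose that the outcome and the forecasts at time $t$ are functions of a stationary state $X_t$ and of model parameters. Let $\beta_X(k)$ be the $\beta$-mixing coefficient, that is, the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$ and the product of their marginal laws. The parameters are estimated in any way from data up to time $0$. Define $I$ and $G$ under the stationary law, with the parameters fixed at their estimates. As in \citet{GW}, the comparison is then between the forecasts that are actually issued.

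\begin{corollary}\label{cor:dep}
Apply any of the above rules to the observations at times $k,2k,\dots,n_kk$, where $n_k=\lfloor n/k\rfloor$. Part (i) of each theorem holds with $n_k$ in place of $n$, and with each error probability increased by at most $n_k\beta_X(k)$. Here an error means that the stated condition on the gain holds and the conclusion fails.
\end{corollary}

No correction for the first estimation step is needed. Finite-range dependence changes only the constants, and geometric mixing costs at most a factor of order $\log n$ in the boundary.

\section{Conclusion}

Part of the forecast combination puzzle is unavoidable, and part of it is due to the methods in use. For $K\le n$, the dividing line is a population gain of order $\sqrt K/n$. Smaller gains can be invisible to every procedure. Larger gains can always be detected and partly realized, with no knowledge of how the forecasts are related, and with only a small chance of doing worse than the average.

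These are worst-case rates, so particular data sets may be easier. Our constants are conservative, and the rules would need calibration before use in short samples. Theorems \ref{thm:main} and \ref{thm:curve} require bounded scores or bounded density ratios. For the log score with neither bounded ratios nor capped weights, we have only the lower bound in Theorem \ref{thm:log}, and the exact boundary remains open.

\appendix

\section{Assumptions and Proofs}

\subsection{Assumptions and Key Lemmas}

\begin{assumption}\label{ass:loss}
There are constants $a_0>0$ and $c_0\in(0,1]$, and known functions $V\in\mathbb R^K$ and $H\in\mathbb R^{K\times K}$ of the observation, with $VV'\preceq H$ and $\max_jH_{jj}\le1$, such that
\begin{align}
L(f_0,Y)-L(f_u,Y)&\le a_0(u'V-c_0u'Hu) &&\text{for }u\in\Delta_K,\label{up}\\
L(f_0,Y)-L(f_{c_0u},Y)&\ge a_0c_0(u'V-u'Hu) &&\text{for }\|u\|_1\le1.\label{low}
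\end{align}
\end{assumption}

\begin{remark}
For \eqref{quad}, the loss difference is exactly $2u'V-u'Hu$. The assumption holds with $a_0=2$ and $c_0=1/2$, for any benchmark $f_0$ with values in $\mathcal C$. For \eqref{logs}, the loss difference is $\log(1+\Lambda u'V)$. The assumption holds with $a_0=\Lambda$ and $c_0=1/(4\Lambda)$, since for $\Lambda\ge1$
\begin{equation}\label{logineq}
\log(1+x)\le x-\frac{x^2}{2\Lambda}\ \text{ on }[-1,\Lambda-1],\qquad \log(1+x)\ge x-x^2\ \text{ on }[-\tfrac12,\tfrac12].
\end{equation}
The assumption remains true if $c_0$ is decreased.
\end{remark}

Let $z$ be a sum of $N$ independent copies of $V$, and let $\zeta\in(0,1]$. Call a fixed matrix $\bar A\succeq0$ \emph{$\zeta$-good} for a norm $\|\cdot\|$ if
\[
\Theta:=N^2\mu'\bar A\mu>0,\qquad N^2\tr(\bar A\Sigma\bar A\Sigma)\le\zeta^2\Theta^2,\qquad \E\|\bar Az\|^2\le\zeta\Theta^2.
\]
The first lemma shows that a good matrix is all we need.

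\begin{lemma}\label{lem:cert}
Suppose that $VV'\preceq H$ and $a'Ha\le\|a\|^2$ for all $a$. Run Steps 2--4 with a fixed $\bar A\succeq0$, and with $\|\cdot\|$ in place of $\|\cdot\|_1$.

\noindent(i) We have $\|\hat u\|\le1$, and $R:=|Z-N\hat u'\mu|+N\hat u'\Sigma\hat u$ satisfies $\E R\le2$.

\noindent(ii) If $\bar A$ is $\zeta$-good, then $N\hat u'\mu\ge\zeta^{-1/4}/2$ with probability at least $1-7\sqrt\zeta$.
\end{lemma}

The second lemma is the core of the paper.

\begin{lemma}\label{lem:core}
There is a universal $b_0>0$ such that, for each $b\le b_0$, there is a constant $C_b$ with the following property. Suppose that $VV'\preceq H$ and $\max_jH_{jj}\le1$, and that some $u\ge0$ with $\|u\|_1\le1$ satisfies
\[
u'\mu\ge\max\{u'\Sigma u,\ C_b\psi_{K,N}\}.
\]
Then, with probability at least $1-Cb$, the algorithm returns a matrix that is $\sqrt b$-good for $\|\cdot\|_1$.
\end{lemma}

The third lemma replaces Lemma \ref{lem:core} when the density ratios are unbounded.

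\begin{lemma}\label{lem:ridge}
If $\|V\|_2\le1$, $\Sigma=\E VV'$ and $\bar A=(\mathrm{Id}+\sum_{t\le N}V_tV_t')^{-1}$, then $\E[N^2\tr(\bar A\Sigma\bar A\Sigma)]\le16K$.
\end{lemma}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Since $G\le a_0$, part (c) is vacuous for $n<4$ once $C$ is large. So let $n\ge4$. Then $N\ge n/8$ and $\psi_{K,N}\le8\psi_{K,n}$. Lemma \ref{lem:cert} applies conditionally on the first block, because $a'Ha\le\|a\|_1^2$. Take $\lambda=\max\{8/\alpha,\,2M/(a_0c_0)\}$, so that $\Pr(R\ge\lambda/2)\le\alpha/2$.

(a) Apply \eqref{low} to small multiples of $\pm\mathbf 1$, for which $f_{c_0u}=f_0$. This gives $\mathbf 1'V=0$. If $G=0$, applying \eqref{low} to small positive multiples of $e_j$ gives $\mu_j\le0$. Hence $\mu=0$ and $Z\le R$, which proves (a).

(b) If the rule switches, \eqref{low} gives $I(\hat f)\ge a_0c_0(\lambda-R)/N$. This is at least $M/n$ when $R<\lambda/2$. The same inequality yields
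\begin{equation}\label{neg}
\E I(\hat f)_-\le16a_0c_0/n.
\end{equation}

(c) By \eqref{up}, some $\eta\in\Delta_K$ has $\eta'\mu-c_0\eta'\Sigma\eta\ge G/a_0$. Then $u=c_0\eta$ satisfies $u'\mu\ge\max\{u'\Sigma u,c_0G/a_0\}$. Choose $b\le b_0$ with $b^{-1/8}\ge4\lambda$ and $Cb+7b^{1/4}\le\alpha/2$. If $G\ge8a_0C_b\psi_{K,n}/c_0$, Lemmas \ref{lem:core} and \ref{lem:cert}(ii) give $N\hat u'\mu\ge2\lambda$ with probability at least $1-\alpha/2$. Since $Z\ge N\hat u'\mu-R$, part (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We apply the classical second-moment method to the design \eqref{design}. Put $\varepsilon=c\psi_{K,n}$, $k=\min\{d,\lfloor1/\varepsilon\rfloor\}$ and $\sigma^2=k\varepsilon\le1$. Take $k$ disjoint groups of $l=\lfloor d/k\rfloor\ge d/(2k)$ coordinates. Draw $\theta$ by choosing one coordinate uniformly from each group and setting it to $\pm1/k$ with a fair sign. Let $\mathcal P$ be the resulting family. Each member has $\E h_\theta^2=\varepsilon$, so $G\ge\varepsilon/4$ under either loss. Under $P_0$, $G=0$.

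Let $n_1=\lceil16n/\alpha\rceil$ and $n_2=n+n_1\le sn$, where $s=18/\alpha$. Let $\chi^2$ be the chi-squared divergence of the mixture of the $P_\theta^{n_2}$ from $P_0^{n_2}$. With $\tilde\theta$ an independent copy of $\theta$ and $x=n_2\varepsilon/k$,
\[
1+\chi^2=\E(1+\sigma^2\theta'\tilde\theta)^{n_2}\le\Big(1+\frac{\cosh x-1}{l}\Big)^k\le\exp\Big\{\frac{(n_2\varepsilon)^2e^x}{d}\Big\},
\]
where we used $\cosh x-1\le x^2e^x/2$. Put $y=K/n$. Since $n\psi_{K,n}\le\sqrt K$ and $d\ge K/3$, for small $c$ we have
\[
x\le\max\{n_2\varepsilon/d,\ 2n_2\varepsilon^2\}\le1+\tfrac12\log(1+y).
\]
The exponent is therefore at most $3es^2c^2\sqrt{1+y}\,\log(1+y)/y\le3es^2c^2$. For small $c$, the total variation distance between the mixture and $P_0^{n_2}$ is at most $\alpha/2$. This proves (a).

For (b), write $\hat f=(1+\hat h)/2$. We may assume $|\hat h|\le1$, since truncation reduces squared error. Let $U=\langle\hat h,h_\theta\rangle/\|\hat h\|$, with inner product and norm in $L^2(\xi)$ and with $0/0=0$. Under squared error, $I(\hat f)=(2\langle\hat h,h_\theta\rangle-\|\hat h\|^2)/4\le U_+^2/4$. Under the log score, \eqref{logineq} gives $I(\hat f)\le\langle\hat h,h_\theta\rangle-\|\hat h\|^2/4\le U_+^2$. So $I(\hat f)\ge1/n$ implies $U\ge n^{-1/2}$.

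On $n_1$ further observations, consider the test that rejects when the sample mean of $W\hat h(\xi)/\|\hat h\|$ exceeds $n^{-1/2}/2$. Given $\hat h$, this mean has expectation $U$ and variance at most $1/n_1$. By Chebyshev's inequality, the test rejects with probability at most $\alpha/4$ under $P_0$. Under the mixture, it rejects with probability at least $\Pr(U\ge n^{-1/2})-\alpha/4$. Hence $\Pr(U\ge n^{-1/2})\le\alpha$ under the mixture, and so under some member of $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}(i)]
\textbf{Step 1: a known bound $G\ge\varepsilon$.} Let $C_1\ge M$ be a valid constant in Theorem \ref{thm:main}(i) for level $\alpha/16$ and $M=256/\alpha$. The proofs of (b), (c) and \eqref{neg} apply to any benchmark with values in $\mathcal C$. For $6C_1\sqrt K/n\le\varepsilon\le1$, put
\[
n_0=\lceil2C_1\sqrt K/\varepsilon\rceil,\qquad k=\big\lfloor\min\{n/(2n_0),\ \varepsilon n_0/M\}\big\rfloor\ge1.
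\]
Perform $k$ rounds. In each, apply the rule to $n_0$ new observations with the current forecast as benchmark, and project the result onto $\mathcal C$. Projection cannot increase the loss.

Say that a round fails if it starts with total improvement at most $\varepsilon/2$ and adds less than $M/n_0$. At the start of such a round, the remaining gain is at least $\varepsilon/2\ge C_1\psi_{K,n_0}$. So each round fails with probability at most $\alpha/8$, and with probability at least $1-\alpha/4$ at most half of the rounds fail. In that event, the positive increments sum to at least $\min\{\varepsilon/2,kM/(2n_0)\}=kM/(2n_0)$. By \eqref{neg} and Markov's inequality, the negative increments sum to at most $kM/(4n_0)$ in absolute value, with probability at least $1-\alpha/4$. Thus, with probability at least $1-\alpha/2$, the final forecast $\hat f_\varepsilon$ satisfies
\[
I(\hat f_\varepsilon)\ge kM/(4n_0)\ge2\delta(\varepsilon),\qquad \delta(\varepsilon):=c_1\min\{\varepsilon,n\varepsilon^2/K\},
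\]
where $c_1$ depends only on $\alpha$. Only the first half of the sample has been used.

\textbf{Step 2: adaptation.} Let $C_2\ge6C_1$, and consider all $i\ge0$ with $\varepsilon_i:=2^iC_2\sqrt K/n\le1$. Then $\delta_i:=\delta(\varepsilon_i)\ge2^ic_1C_2/n$. Compute every $\hat f_{\varepsilon_i}$ from the first half of the sample, and put $g_i=(f_0+\hat f_{\varepsilon_i})/2$. With $\nu(f)=\E\|f-f_0\|^2$, we have the identity
\begin{equation}\label{mid}
I\{(f_0+f)/2\}=I(f)/2+\nu(f)/4.
\end{equation}
Let $\hat I_i$ be the average improvement of $g_i$ on the second half. Its conditional variance is at most $8\nu(g_i)/n$. By Chebyshev's inequality,
\begin{equation}\label{val}
|\hat I_i-I(g_i)|\le\nu(g_i)/2+\delta_i/4\quad\text{for all }i,
\end{equation}
except with probability $\sum_i16/(n\delta_i)$. This is at most $\alpha/2$ for large $C_2$.

Select the largest $i$ with $\hat I_i\ge\delta_i/2$ and return $(f_0+g_i)/2$. Keep $f_0$ if there is no such $i$. By \eqref{mid} and \eqref{val}, selecting $i$ gives an improvement of at least $\delta_i/8$. If $G\ge C_2\sqrt K/n$, take $j$ with $G/2<\varepsilon_j\le G$. When Step 1 succeeds for $\varepsilon_j$, \eqref{mid} gives $I(g_j)\ge\delta_j+\nu(g_j)$, so $\hat I_j\ge\delta_j/2$. The improvement is then at least $\delta_j/8\ge\delta(G)/32$.
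\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}(ii)]
In the design \eqref{design}, $I(\hat f)\le G$ for every rule. This suffices if $\varepsilon>1/(2K)$ and $K^2\le n$, since then $\varepsilon\le2n\varepsilon^2/K$.

If $\varepsilon\le1/(2K)$, take $\sigma^2=4d\varepsilon\le1$ and $\theta=s/d$, with $s$ uniform on $\{-1,1\}^d$. Then $G=\varepsilon$. As above, $I(\hat f)_+\le U^2/4=(\varepsilon/d)(s'v)^2$, where $v_j=\langle\hat h,\xi_j\rangle/\|\hat h\|$ and $\|v\|_2\le1$. If the data were drawn from $P_0$ independently of $s$, we would have $\E\exp\{(s'v)^2/4\}\le\sqrt2$. The true joint law of $s$ and the data has Kullback--Leibler divergence at most $n\E h_\theta^2=4n\varepsilon$ from that product law. The Donsker--Varadhan inequality gives $\E(s'v)^2\le4(4n\varepsilon+1)\le20n\varepsilon$. Since $d\ge K/3$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
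(i) As before we may assume $n\ge4$, since $G_\omega\le\log\omega$. Put $V_j=\{f_j(Y)/f_0(Y)-1\}/K$ and $H=VV'$. Then $\|V\|_2\le1$, because $V+\mathbf 1/K\in\Delta_K$. Use the matrix $\bar A$ of Lemma \ref{lem:ridge} in Step 1 and the Euclidean norm in Step 3. On switching, use the weights $\{1+(\hat u_j-\mathbf 1'\hat u/K)/2\}/K\ge1/(2K)$. The improvement is $\E\log(1+\hat u'V/2)\ge(\hat u'\mu-\hat u'\Sigma\hat u)/2$. Also $G=0$ implies $\mu=0$. Parts (a) and (b) now follow as in Theorem \ref{thm:main}.

For weights $\eta\in\Delta_K$ capped at $\omega/K$, put $\theta=K\eta-\mathbf 1$. Then $\|\theta\|_2^2\le\omega K$ and $f_\eta(Y)/f_0(Y)=1+\theta'V\le\omega$. By \eqref{logineq}, some such $\theta$ satisfies $\theta'\mu\ge G_\omega+\theta'\Sigma\theta/(2\omega)$. The Cauchy--Schwarz inequality gives $\Theta\ge(N\theta'\mu)^2/\theta'\bar A^{-1}\theta$, and the denominator has mean at most $2\omega N\theta'\mu+\omega K$. By Markov's inequality and Lemma \ref{lem:ridge}, with probability at least $1-\alpha/4$,
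\[
\Theta\ge\frac{\alpha}{24\omega}\min\Big\{NG_\omega,\frac{(NG_\omega)^2}{K}\Big\},\qquad F:=N^2\tr(\bar A\Sigma\bar A\Sigma)\le\frac{128K}{\alpha}.
\]
Moreover $\E\|\bar Az\|_2^2\le\E z'\bar Az\le\sqrt{KF}+\Theta$. If $G_\omega\ge CK^{3/4}/n$, we can make $\Theta/\sqrt K$ as large as we wish by increasing $C$. So $\bar A$ is $\zeta$-good for any prescribed $\zeta$, and Lemma \ref{lem:cert}(ii) finishes the proof as before.

(ii) The outcomes are $(j,+)$, $(j,-)$ and $(j,0)$, for $j\le d$, and one further point $*$. Forecaster $(j,\pm)$ gives probability $K/(3n)$ to $(j,\pm)$, probability $K/(6n)$ to $(j,0)$, and the rest to $*$. If $K$ is odd, the last forecaster gives probability one to $*$. We consider only distributions $P$ that give mass $1/n$ to each triple. For these,
\[
\E[f_{(j,\pm)}(Y)/f_0(Y)]=1\pm\tfrac K2\{P(j,+)-P(j,-)\},
\]
and the corresponding mean for the last forecaster is one. By Jensen's inequality, $G=0$ if $P(j,+)=P(j,-)$ for all $j$.

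Let $\delta=\alpha/4$ and $p=\{\delta^3/(e^8d)\}^{1/4}$. Independently, make each triple \emph{heavy} with probability $\delta$, and \emph{light} otherwise. In a heavy triple, the conditional probabilities of $(+,-,0)$ are all $1/3$. In a light triple they are $(p/2,p/2,1-p)$ under the null. Under the alternative they are $(p,0,1-p)$ or $(0,p,1-p)$, with equal chance.

Under the alternative, moving the weight of a light pair to its better member gains $(p/n)\log2$. At least $d/2$ triples are light with probability at least $1-2\delta$. In that event, $G_2\ge c(\alpha)K^{3/4}/n$.

The numbers $N_j$ of observations in the triples have the same law under both mixtures, and given these numbers the triples are independent. A sequence of $N_j$ symbols has null probability at least $\delta3^{-N_j}$. Its two probabilities agree if it contains at most one nonzero symbol, and otherwise differ by at most $p^2$. The conditional chi-squared divergence for triple $j$ is therefore at most $9^{N_j}p^4/\delta$. Since $\E9^{N_j}=(1+8/n)^n\le e^8$, the Kullback--Leibler divergence between the mixtures is at most $e^8dp^4/\delta=\delta^2$. Their total variation distance is at most $\delta$. So the power at some alternative with the stated gain is at most $(\alpha+\delta)/(1-2\delta)\le2\alpha$.
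\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dep}]
Apply the definition of $\beta_X(k)$ to the retained states one at a time, starting from the last. The joint law of the estimation sample and these states is then within $n_k\beta_X(k)$, in total variation, of the product of the marginal laws. Under the product law, the theorems apply conditionally on the estimation sample.
\end{proof}

\section{Proofs of Key Lemmas}

Each of the three proofs uses a leave-out argument based on exchangeability, of the kind used for linear regression by \citet{FW}.

\begin{proof}[Proof of Lemma \ref{lem:cert}]
(i) Clearly $\|\hat u\|\le1$. Condition on $a$, and let $H_0$ be a further copy of $H$. Since $\|a\|^2\ge a'H_0a$, exchangeability gives, with $0/0=0$,
\[
\E\,\hat u'\Sigma\hat u=\E\,\hat u'H_0\hat u\le\E\frac{a'H_0a}{\sum_{t=0}^Na'H_ta}\le\frac1{N+1}.
\]
Given $\hat u$, the statistic $Z$ has mean $N\hat u'\mu$ and variance at most $N\hat u'\Sigma\hat u$. Hence $\E R\le2$.

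(ii) The matrix $N\bar A^{1/2}\Sigma\bar A^{1/2}$ has Frobenius norm at most $\zeta\Theta$, so $N^3\mu'\bar A\Sigma\bar A\mu\le\zeta\Theta^2$. Thus $Na'\mu$ has mean $\Theta$ and variance at most $\zeta\Theta^2$. It is at least $\Theta/2$ except with probability $4\zeta$. Since $\E zz'\preceq N\Sigma+N^2\mu\mu'$, we have $\E[\|a\|^2+\sum_ta'H_ta]\le3\zeta\Theta^2$. This sum is at most $\sqrt\zeta\,\Theta^2$ except with probability $3\sqrt\zeta$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Put $\varepsilon=u'\mu\le1$. If $m=0$, then $\psi_{K,N}\ge c$. So for large $C_b$ the hypothesis forces $m\ge1$ and $\psi_{K,N}<1$. The definitions then give
\begin{equation}\label{par}
Jm\ge N/4,\qquad J\sqrt\kappa\le CN\psi_{K,N},\qquad x_0\le C\{J+\log(1/b)\}.
\end{equation}
Let $S=m\Sigma$ and $g=m\mu$. For a state $(x,B)$ of the algorithm, write $w_j=w(x_j)$, $q_j=w_j^{1/4}$, and
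\begin{gather*}
v_j=AD^{-1}e_j=e_j-ABe_j,\qquad h_j=v_j'g,\qquad s_j=v_j'Sv_j,\\
\gamma=g'Ag,\qquad Q=\tr(AS),\qquad F=\tr(ASAS).
\end{gather*}
Then $r_j=v_j'V$. Given the state, $\E r_j=h_j/m$ and $\E r_j^2\le s_j/m$. Whenever a step is performed, $\Omega\le\kappa$, so $\tr D\le1$ and $V'AV\le\tr(AH)\le\tr(DH)\le1$. Also $B_{jj}\le2m$ and $BAB\preceq B$.

\medskip\noindent\textbf{Step 1: algebraic bounds.} We have $\sum_jD_jv_jv_j'=AD^{-1}A\preceq A$. Therefore
\begin{equation}\label{alg1}
\sum_jD_jr_j^2\le1,\quad \sum_jD_jh_j^2\le\gamma,\quad \sum_jD_js_j\le Q,\quad \sum_j(D_js_j)^2\le F.
\end{equation}
For the last bound, note that the $D_js_j$ are the diagonal entries of $D^{-1/2}ASAD^{-1/2}$, whose squared Frobenius norm is $\tr\{(AD^{-1}AS)^2\}\le F$. We next show that
\begin{equation}\label{alg2}
|r_j|\le3\sqrt\kappa,\qquad \sum_jD_js_j^2\le16\kappa(\Omega+F).
\end{equation}
In Case I, both follow from \eqref{alg1} and $D_j\ge1/(2\kappa)$. In Case II,
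\[
|r_j|=|V_j-e_j'BAV|\le1+(B_{jj}V'AV)^{1/2}\le3\sqrt m.
\]
Similarly,
\[
s_j=e_j'Sv_j-e_j'BASv_j\le(ms_j)^{1/2}+(2m\,v_j'SASv_j)^{1/2}.
\]
Using $(ms_j)^{1/2}\le(m+s_j)/2$, we get $s_j^2\le2m^2+16m\,v_j'SASv_j$. Multiply by $D_j$ and sum. Since $\tr D=\Omega/(2m)$ and $\sum_jD_jv_j'SASv_j\le F$, this gives \eqref{alg2}.

\medskip\noindent\textbf{Step 2: the barrier is never crossed.} With $q=w^{1/4}$, differentiation gives
\[
w'=-4w(1+q),\qquad 0\le w''\le20w(1+q)^2,\qquad 1/\{1+q(x)\}=1-e^{-x}.
\]
If $q_j\le1$, then $\beta|r_j|(1+q_j)\le6b$ by \eqref{alg2}. If $q_j>1$, the same bound holds because $|r_j|\le D_j^{-1/2}\le\sqrt{2\kappa}/q_j^2$. For $b\le1/12$, an update therefore moves $x_j$ by at most $(1-e^{-x_j})/2\le x_j/2$. So $x_j$ stays positive.

The function $1-e^{-x}$ is 1-Lipschitz on $x>0$. Along the update, $1+q$ thus grows by a factor of at most $2$, and $w$ by a factor of at most $e^4$. By Taylor's theorem, the increment of $w_j$ on tails satisfies
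\begin{equation}\label{taylor}
m\,\E[\Delta w_j]\le\delta_j:=4\beta w_j(1+q_j)|h_j|+C\beta^2w_j(1+q_j)^2s_j.
\end{equation}

\medskip\noindent\textbf{Step 3: drift of the potential.} Let $\Psi=\Omega+bQ$. We claim that, for small $b$ and given the state,
\begin{equation}\label{drift}
2m\,\E[\Delta\Psi]\le\Psi-bF/4+Cb^2\sqrt\kappa\,\gamma.
\end{equation}

On heads, $\Omega$ is unchanged. Since $A^{1/2}HA^{1/2}\preceq\mathrm{Id}$, we have $(A^{-1}+H)^{-1}\preceq A-AHA/2$. Hence $m\E[\Delta Q]\le-F/2$.

On tails, use \eqref{taylor} together with $w_j\le2\kappa D_j$, $1+q_j\le2\kappa^{1/4}$ and $(1+q_j)^2\le2+2\sqrt{w_j}$. The Cauchy--Schwarz inequality and \eqref{alg1} give
\[
m\E[\Delta\Omega]\le\sum_j\delta_j\le Cb(\sqrt\kappa\,\gamma\Omega)^{1/2}+Cb^2\{Q+(\Omega F)^{1/2}\}.
\]
Next, $Q$ is concave in $(D_1,\dots,D_K)$. Indeed $y'Ay=\max_a\{2a'y-a'Ba-\sum_ja_j^2/D_j\}$, and the maximand is jointly concave in $a$ and $D$. Since $\partial Q/\partial D_j=s_j\ge0$, it follows that $\Delta Q\le\sum_js_j\Delta w_j/(2\kappa)$. Let $\Xi=\sum_jD_j(1+q_j)^2s_j^2$. From $(1+q_j)^2\le4(1+w_j)\le4+8\kappa D_j$, with \eqref{alg1} and \eqref{alg2}, we get $\Xi\le72\kappa(\Omega+F)$. Therefore
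\[
m\E[\Delta Q]\le\sum_j\frac{s_j\delta_j}{2\kappa}\le4\beta(\gamma\Xi)^{1/2}+C\beta^2\Xi\le Cb(\gamma+\Omega+F).
\]

Adding the two outcomes of the coin, and using $Cb(\sqrt\kappa\gamma\Omega)^{1/2}\le\Omega/2+C^2b^2\sqrt\kappa\gamma/2$, we obtain
\[
2m\,\E[\Delta\Psi]\le-bF/2+\Omega/2+Cb^2(\sqrt\kappa\,\gamma+Q+\Omega+F).
\]
This implies \eqref{drift} for $b\le b_0$.

\medskip\noindent\textbf{Step 4: summing the drift.} Number the steps $t=1,\dots,Jm$. A subscript $t$ refers to the state just before step $t$, after any start-of-epoch changes, and $t=Jm+1$ refers to the final state. Let $\tau$ be the first $t$ with $\Omega_t>\kappa$, or $Jm+1$ if there is none. Thus $\bar A=m^{-1}\sum_{t<\tau}A_t$. For $y>0$, let $\tau(y)$ be the smaller of $\tau$ and the first $t$ with $m^{-1}\sum_{i\le t}\gamma_i>y$. The event $\{t<\tau(y)\}$ is determined before the observation and coin of step $t$ are drawn.

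Initially $\Omega_1=b\kappa$. In Case II, $Q\le m\tr D=\Omega/2$ in every state. In Case I, the initial $D$ is nonrandom, and a new copy of $H$ satisfies $H\preceq D^{-1}$. So $\tr(A_1H)\le2\tr\{(B_1+H+D^{-1})^{-1}H\}$. By exchangeability of $H$ and the $m$ terms of $B_1$, the right side has mean at most $2K/(m+1)$. In both cases, then, $\E\Psi_1\le3b\kappa$.

New epochs occur only in Case II. Since $w(x+1)\le e^{-4}w(x)$, the value of $\Psi$ after the change of epoch is at most $(1+b/2)e^{-4}\le e^{-1/2}$ times its value before. Multiply $\Psi$ by $\{1+1/(2m)\}^{-i}\in[e^{-1/2},1]$, where $i$ is the number of steps completed in the current epoch. The product does not increase at a change of epoch, and the discount cancels the term $\Psi$ in \eqref{drift}. Summing up to $\tau(y)$ gives
\begin{equation}\label{sum}
\E\,\Omega_{\tau(y)}+b\,\E\Big[\frac1m\sum_{t<\tau(y)}F_t\Big]\le C(b\kappa+b^2\sqrt\kappa\,y).
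\end{equation}

\medskip\noindent\textbf{Step 5: the signal is found.} Let $\Gamma=g'\bar Ag=m^{-1}\sum_{t<\tau}\gamma_t$, $\Gamma_0=\sqrt\kappa/b$ and $T=\tau(\Gamma_0)-1$. Given the state,
\[
m\,\E[u'r]=u'g-u'BAg\ge m\varepsilon-(\gamma\,u'Bu)^{1/2}.
\]
Each $B_t$ is dominated by the sum of $H$ over the $2m$ observations of its epoch, and $u'\Sigma u\le\varepsilon$. Hence $\E\sum_{t\le T}u'B_tu\le2Jm^2\varepsilon$. Also $\sum_{t\le T}\gamma_t\le m\Gamma_0$. The quantity $u'x$ starts at no more than $x_0$, gains at most $J$ from the changes of epoch, and is nonnegative by Step 2. By the Cauchy--Schwarz inequality,
\[
0\le x_0+J-\frac{\beta\varepsilon}{2}\,\E T+\frac{\beta}{2m}(2Jm^2\varepsilon\cdot m\Gamma_0)^{1/2}.
\]
Rearranging,
\[
\Pr(T=Jm)\le\frac{\E T}{Jm}\le\frac{2(x_0+J)\sqrt\kappa}{b\varepsilon Jm}+\Big(\frac{2\sqrt\kappa}{b\varepsilon Jm}\Big)^{1/2}.
\]
By \eqref{par}, this is at most $b$ when $\varepsilon\ge C_b\psi_{K,N}$ and $C_b$ is large. By \eqref{sum}, $\Pr(\Omega_{\tau(\Gamma_0)}>\kappa)\le Cb$. If $\Gamma\le\Gamma_0$, then $\tau(\Gamma_0)=\tau$, so one of these two events occurs. Thus $\Pr(\Gamma\le\Gamma_0)\le Cb$.

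\medskip\noindent\textbf{Step 6: the noise is small.} Let $\bar F=m^{-1}\sum_{t<\tau}F_t$. For $k\ge1$, on the event $\{\Gamma\le2^k\Gamma_0\}$ we have $\tau(2^k\Gamma_0)=\tau$. By \eqref{sum} and Markov's inequality,
\[
\Pr\{2^{k-1}\Gamma_0<\Gamma\le2^k\Gamma_0,\ \bar F>b\Gamma^2\}\le\frac{C2^k\kappa}{4^{k-1}\kappa/b}\le Cb\,2^{-k}.
\]
Summing over $k$ and using Step 5, we find that with probability at least $1-Cb$,
\begin{equation}\label{event}
b\Gamma>\sqrt\kappa\ge1\qquad\text{and}\qquad\bar F\le b\Gamma^2.
\end{equation}

It remains to check that \eqref{event} makes $\bar A$ good. Put $\rho=N/m\ge2J$, so that $\Theta=\rho^2\Gamma$. By the triangle inequality for the Frobenius norm,
\[
\tr(\bar AS\bar AS)\le\Big(\frac1m\sum_{t<\tau}F_t^{1/2}\Big)^2\le J\bar F.
\]
Hence $N^2\tr(\bar A\Sigma\bar A\Sigma)\le\rho^2Jb\Gamma^2\le b\Theta^2$.

Next, $\tr(\bar AS)\le(K\bar F)^{1/2}$ in Case I, and $\tr(\bar AS)\le Jm=J\kappa$ in Case II. In both cases \eqref{event} gives $\tr(\bar AS)\le Jb\Gamma^2$. Let $\bar D$ be $m^{-1}$ times the sum of the matrices $D$ over the steps performed. Then $\bar A\preceq\bar D$ and $\tr\bar D\le J$, so
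\[
\|\bar Az\|_1^2\le(\tr\bar D)\,z'\bar A\bar D^{-1}\bar Az\le Jz'\bar Az.
\]
Taking the expectation over $z$, and using $\Gamma\le b\Gamma^2$,
\[
\E\|\bar Az\|_1^2\le J\{\rho\tr(\bar AS)+\rho^2\Gamma\}\le(J^2\rho+J\rho^2)\,b\Gamma^2\le b\Theta^2.
\]
So $\bar A$ is $\sqrt b$-good.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ridge}]
Take two further copies $V_{N+1}$ and $V_{N+2}$. Let $U$ be the $2\times2$ matrix with entries $U_{ij}=V_{N+i}'\bar AV_{N+j}$. Then $\E\tr(\bar A\Sigma\bar A\Sigma)=\E U_{12}^2$. Let $\Pi$ be the $(N+2)\times(N+2)$ matrix with entries
\[
\Pi_{ij}=V_i'\Big(\mathrm{Id}+\sum_{t\le N+2}V_tV_t'\Big)^{-1}V_j.
\]
By the Woodbury identity, its last $2\times2$ block is $\mathrm{Id}-(\mathrm{Id}+U)^{-1}$. Thus $\Pi_{N+1,N+2}=U_{12}/\det(\mathrm{Id}+U)$, and the determinant is at most $(1+U_{11})(1+U_{22})\le4$. The matrix $\Pi$ has rank at most $K$ and eigenvalues in $[0,1]$, so $\sum_{i,j}\Pi_{ij}^2\le K$. By exchangeability, $\E\Pi_{N+1,N+2}^2\le K/N^2$. Hence $\E U_{12}^2\le16K/N^2$.
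\end{proof}

\end{document}
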